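\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Free actions on a product of spheres can be built one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\step}[1]{\bigskip\noindent Step {#1}:}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Davis. We begin with the statement, recall its context and consequences, explain what has been removed from the original argument, and then present the proof. Homology and cohomology have integer coefficients throughout.

\begin{theorem}[Davis \cite{Davis}] \label{main}
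Let $X = S^{n_1} \times \cdots \times S^{n_k}$, where every $n_i \geq 2$, and let $n \geq \dim X$. Let $G$ be a finite group which is the fundamental group of a finite CW-complex $K$ with universal cover $\wt K \simeq X$. Then $X \times S^n$ admits a smooth free $G$-action. When $G$ acts trivially on $H_*(\wt K)$, this action can be chosen to be trivial on $H_*(X \times S^n)$.
\end{theorem}

The finite groups which act freely on a single sphere were determined by Madsen, Thomas, and Wall \cite{MTW}. Much less is known about products of spheres, and many constructions, such as those of Adem and Smith \cite{AS}, yield only a finite complex of the right homotopy type. See \cite{HY} for a recent survey of related questions. Theorem \ref{main} converts a free action on such a complex into a smooth one, using one additional sphere. Its main application starts from the following result.

\begin{theorem}[\"Unl\"u--Yal\c c\i n \cite{UY}] \label{UY}
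Every finite group has a free, cellular, homologically trivial action on some finite complex homotopy equivalent to a product of spheres.
\end{theorem}

Davis applied Theorem \ref{main} to the orbit space of this action.

\begin{corollary}[\cite{Davis}]
Every finite group has a smooth, free, homologically trivial action on some product of spheres.
\end{corollary}

The plan of our proof is due to Davis: thicken $K$ in Euclidean space, and identify the universal cover of the boundary by the h-cobordism theorem. He makes $K$ simplicial, takes a PL regular neighborhood, computes the fundamental group of its boundary, and then smooths the neighborhood by Hirsch--Mazur smoothing theory. We replace these four steps by one short induction, Step 3 below, which never leaves the smooth category. It rests on a single connectivity statement, which moves each attaching map to the boundary, finds room for the next handle, and finally gives the fundamental group of the boundary. We also replace his analysis of homology, by equivariant Poincar\'e--Lefschetz duality and Maschke's theorem, with the computation of one cup product. Lastly, we lower the dimension of $K$ by hand where he quotes a theorem of Wall. The h-cobordism theorem is then the only deep result used.

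The techniques themselves are classical. Thickening a complex by handles goes back to Mazur \cite{Mazur} and Wall \cite{WallThick}; we prove the little that we need. Step 2 is Whitehead's cell trading, as used by Wall \cite{WallFin}, together with the comparison of $\Z$-duals and $\Z G$-duals that Davis also uses. Step 4 follows Steps 6 and 7 of \cite{Davis}, and is in essence Smale's method of recognizing a disc bundle \cite{Smale}.

\section{Proof of Theorem \ref{main}}

Put $d = \dim X$ and $m = n+d+1$, so that $m > 2d$. We will construct a smooth compact manifold $W \subset \R^m$ homotopy equivalent to $K$, and show that $\partial \wt W$ is $X \times S^n$. There are five steps. Besides basic algebraic topology \cite{Hatcher} and the definition of a handle decomposition and its dual \cite{Kosinski}, they use three standard facts.

\begin{itemize}
\item[(A)] If $N$ and $E$ are smooth manifolds, $N$ is compact, and $2 \dim N < \dim E$, then every map $(N,\partial N) \to (E, \partial E)$ is homotopic, as a map of pairs, to a smooth embedding which is {\em neat}: it meets $\partial E$ transversally and exactly in $\partial N$. A neat submanifold has a tubular neighborhood \cite[Chapters 2 and 4]{Hirsch}.
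\item[(B)] A stably trivial real vector bundle of rank greater than $d$ over a $d$-dimensional complex is trivial \cite[Lemma 3.5]{KM}.
\item[(C)] Let $C$ be a compact smooth cobordism from $M_0$ to $M_1$ with $\dim C \geq 6$. If $C$, $M_0$, and $M_1$ are simply-connected and $H_*(C,M_0) = 0$, then $C$ is diffeomorphic to $M_0 \times [0,1]$ relative to $M_0$ \cite[Theorem 9.1]{Milnor}.
\end{itemize}

A homotopy equivalence lifts to an equivariant homotopy equivalence of universal covers. So replacing $K$ by a homotopy equivalent space does not change the $G$-module $H_*(\wt K)$.

\step{1} Reduce to the case $d \geq 3$.

\medskip
Otherwise $X = S^2$, and $2 = \chi(\wt K) = |G| \, \chi(K)$. If $G$ is trivial there is nothing to prove. If $|G| = 2$, let $G$ act on $S^2 \times S^n$ by the antipodal map on the first factor. The nontrivial deck transformation of $\wt K$ permutes the cells freely, so it has Lefschetz number $0$ and acts by $-1$ on $H_2(\wt K)$. The last assertion of the theorem is therefore vacuous in this case.

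\step{2} Trade cells until $\dim K \leq d$.

\medskip
Note: {\em This is a special case of a theorem of Wall \cite{WallFin}. We include the argument because it is short.}

\medskip
Suppose $q = \dim K > d$. It is enough to lower the dimension by one. Let $C_*$ be the cellular chain complex of $\wt K$, with $C_q \cong (\Z G)^r$. Since $H^q(\wt K) = 0$, every additive map $C_q \to \Z$ factors through $\partial : C_q \to C_{q-1}$. As $G$ is finite, taking the coefficient of the identity is a natural bijection from $\Z G$-maps into $\Z G$ to additive maps into $\Z$. Hence every $\Z G$-map $C_q \to \Z G$ factors through $\partial$, and therefore so does the identity of $C_q$. Thus $\partial$ is split injective over $\Z G$.

Let $K' \simeq K$ be the wedge of $K$ with $r$ discs $D^{q-1}$, each contributing one $(q-2)$-cell and one $(q-1)$-cell. Let $A$ be the $(q-2)$-skeleton of $K'$. Since $q \geq 4$, we have $\pi_1 A = G$. The homology of $(\wt{K'}, \wt A)$ is concentrated in degree $q-1$, where it is the free module
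$$
\coker \partial \oplus (\Z G)^r \cong C_{q-1}.
$$
By the relative Hurewicz theorem, a $\Z G$-basis is represented by maps $(D^{q-1},S^{q-2}) \to (\wt{K'}, \wt A)$. Project these to $(K',A)$ and attach $(q-1)$-cells to $A$ along their boundaries. This gives a finite complex $L$ of dimension less than $q$, and a map $L \to K'$ extending the identity of $A$. The map is an isomorphism on $\pi_1$, and $H_*(\wt L, \wt A) \to H_*(\wt{K'}, \wt A)$ is an isomorphism by construction. By the five lemma and Whitehead's theorem, $L \simeq K' \simeq K$.

\step{3} Construct a compact smooth $m$-dimensional submanifold $W \subset \R^m$ such that $W \simeq K$ and $(W, \partial W)$ is $d$-connected.

\medskip
Call a compact smooth $m$-dimensional submanifold $W \subset \R^m$ a {\em handlebody} if it is built from handles of index at most $d$, and write $E = \R^m - \interior W$. Turning the handles upside down builds $W$ from a collar on $\partial W$, and hence builds $\R^m$ from $E$, with handles of index at least $m-d > d$. Up to homotopy a handle of index $i$ is an $i$-cell, so
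\begin{equation} \label{conn} \tag{$*$}
(W,\partial W) \text{ and } (\R^m, E) \text{ are $d$-connected.}
\end{equation}

It remains to find a handlebody homotopy equivalent to $K$. Start with disjoint balls, one for each vertex, and add the other cells in order of dimension. Suppose that $h : L \to W$ is a homotopy equivalence from a subcomplex to a handlebody, and that the next cell is attached by $\varphi : S^{j-1} \to L$, where $1 \leq j \leq d$. By the first half of \eqref{conn}, $h\varphi$ is homotopic to a map into $\partial W = \partial E$. This map extends to a map $D^j \to \R^m$, and by the second half of \eqref{conn} the extension can be chosen to lie in $E$. Since $2j < m$, (A) deforms it to a neat embedding $(D^j, S^{j-1}) \to (E, \partial E)$.

Bundles over a disc are trivial, so a closed tubular neighborhood of this disc is a copy of $D^j \times D^{m-j}$ meeting $W$ exactly in $S^{j-1} \times D^{m-j}$. In other words, it is a $j$-handle. Adding it to $W$ and rounding corners gives a handlebody homotopy equivalent to $W \cup_{h\varphi} D^j \simeq L \cup_\varphi D^j$. This completes the induction.

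\step{4} Identify $\partial \wt W$ with $X \times S^n$.

\medskip
The universal cover $\wt W$ is compact and homotopy equivalent to $X$. It is parallelizable because $W \subset \R^m$, and $\partial \wt W$ is simply-connected because $(W,\partial W)$ is $2$-connected. By (A) there is a smooth embedding $e : X \to \interior \wt W$ which is a homotopy equivalence. Its normal bundle is stably trivial, since the tangent bundles of $X$ and $\wt W$ are. It has rank $n+1 > d$, so it is trivial by (B). Thus $e(X)$ has a closed tubular neighborhood $T = X \times D^{n+1}$ in $\interior \wt W$.

Now $C = \wt W - \interior T$ is a cobordism of dimension $m \geq 7$ between the simply-connected manifolds $\partial T = X \times S^n$ and $\partial \wt W$. Van Kampen's theorem gives $\pi_1 T * \pi_1 C \cong \pi_1 \wt W = 1$, so $C$ is simply-connected. Excision gives $H_*(C, \partial T) \cong H_*(\wt W, T) = 0$. By (C), $C$ is a product, and we use the product structure to identify $\partial \wt W$ with $X \times S^n$. The deck transformations then act smoothly and freely on $X \times S^n$.

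\step{5} Compute the action on cohomology.

\medskip
Suppose $G$ acts trivially on $H_*(\wt K) \cong H_*(\wt W)$. Both $\wt W$ and $X \times S^n$ have finitely generated free homology, so we may work with cohomology instead. Let $p : X \times S^n \to X$ be the projection. Sliding along $C$ and then shrinking $D^{n+1}$ shows that the equivariant inclusion $X \times S^n = \partial \wt W \hookrightarrow \wt W$ is homotopic to $e \circ p$. Hence $G$ fixes every element of $R = p^*H^*(X)$.

The ring $H^*(X \times S^n)$ is generated by $R$ and the pullback $u$ of a generator of $H^n(S^n)$, so we need only show that each $g \in G$ fixes $u$. Write $g^*u = au + \beta$, with $a \in \Z$ and $\beta \in R$ of degree $n$. Let $\mu$ generate $R$ in degree $d$. Then $\mu \beta = 0$, and $\mu u$ generates the top cohomology of $X \times S^n$. Deck transformations preserve the orientation of $\wt W$ pulled back from $\R^m$, and so they preserve the orientation of its boundary. Therefore
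$$
\mu u = g^*(\mu u) = \mu (au + \beta) = a \, \mu u,
$$
and $a = 1$. Iterating $g^*$ now gives $u = (g^*)^{|G|} u = u + |G| \beta$, so $\beta = 0$. This proves Theorem \ref{main}. \qed

\begin{remark}
Steps 2--4 use only that $X$ is a closed, simply-connected, stably parallelizable smooth manifold of dimension at least three. They therefore produce a smooth free action on $X \times S^n$ for every such $X$, an extension already noted in \cite{Davis}.
\end{remark}

\end{document}
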